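# Short proofs of the dimensional crossover on defected square grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dovetta and Tentarelli proved that the two-dimensional Sobolev inequality, and the threshold behaviour of nonlinear Schrödinger ground states, survive the removal of large classes of edges from the square grid. We give short, self-contained proofs. The Sobolev inequality follows from a row-and-column argument carried out on the defected grid itself. The ground state theorem follows from one averaging identity and one compactness argument. The averaging also answers their question on the energy of grids with doubly periodic defects.

## 1. Introduction

### Setting

Let $Q\subset\mathbb R^2$ be the metric graph with vertex set $\mathbb Z^2$ and unit horizontal and vertical edges. A *cell* is a 4-cycle of $Q$. A *grid* is an infinite connected subgraph $G\subset Q$. In [DT] grids are also required to have quadratic volume growth. We do not use this assumption, and our examples satisfy it.

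An edge of $Q$ that is not in $G$ is *missing*. A *defect* is a class of missing edges under the equivalence relation generated by belonging to a common cell. Equivalently, it consists of all missing edges in one face of $G$, a face being a component of $\mathbb R^2\setminus G$. For a defect $D$:

- $\partial D$ is the part of $G$ lying on cells that have an edge in $D$;
- $V(D)\subset\partial D$ is the set of vertices of $G$ that are ends of edges of $D$.

A *ray* is an infinite simple path. We use the following condition.

> **(P$_M$)** For each unbounded defect $D$ there are rays $\gamma_{D,v}\subset G$, one starting at each $v\in V(D)$, such that every vertex lies on at most $M$ of them.

Nothing is assumed about the overlap of rays belonging to different defects. If there are no unbounded defects, the condition holds with $M=0$. Assumption (P) of [DT] asks for rays from a set containing $V(D)$, each *meeting* at most $M$ rays of its family, with $M$ independent of $D$. It therefore implies (P$_M$).

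Functions in $W^{1,1}(G)$ and $H^1(G)$ are real and continuous. For $2<p<6$ and $\mu>0$ put
$$m(u,G)=\int_G u^2,\qquad E(u,G)=\frac12\int_G|u'|^2-\frac1p\int_G|u|^p,$$
$$\mathcal E_G(\mu)=\inf\{E(u,G):u\in H^1(G),\ m(u,G)=\mu\}.$$
A minimizer is a *ground state of mass $\mu$*.

We call $G$ *periodically defected* if its defects have uniformly bounded size and some group $\Lambda\subset\mathbb Z^2$ of translations preserves $G$ and has finitely many orbits of missing edges. Groups of rank $0$, $1$ and $2$ cover the compactly defected, $\mathbb Z$-periodic and $\mathbb Z^2$-periodic classes of [DT]. We allow $G=Q$.

### The theorems

The main result of [DT], the persistence of the dimensional crossover, has two parts.

**Theorem 1.** *Let $G$ be a grid satisfying* (P$_M$) *whose bounded defects have at most $B$ edges each. Then*
$$\|u\|_{L^2(G)}\le S\,\|u'\|_{L^1(G)}\qquad\text{for all }u\in W^{1,1}(G),\tag{S}$$
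*with $S=1+\sqrt2\,(1+2B+16M^2)$.*

**Theorem 2.** *Let $G$ be periodically defected.*

1. *If $2<p<4$, then $\mathcal E_G(\mu)$ is negative and attained for every $\mu>0$.*
2. *If $4\le p<6$, there is $\mu_G=\mu_G(p)>0$ such that $\mathcal E_G(\mu)=0$ for $\mu\le\mu_G$ and $\mathcal E_G(\mu)<0$ for $\mu>\mu_G$. Ground states exist for $\mu>\mu_G$ and do not exist for $\mu<\mu_G$. If $p>4$, they exist for $\mu=\mu_G$.*
3. *Suppose $G\ne Q$. Then $\mathcal E_G(\mu)<\mathcal E_Q(\mu)$ whenever $\mathcal E_G(\mu)<0$, and otherwise both vanish. Moreover $\mu_G\le\mu_Q$ for $p=4$, and $\mu_G<\mu_Q$ for $4<p<6$.*

### Previous results

The case $G=Q$ is due to Adami, Dovetta, Serra and Tilli [ADST]. Theorem 1, with (P) in place of (P$_M$) and no explicit constant, is [DT, Theorems 2.24 and 2.25]. Theorem 2 is [DT, Theorem 2.27], except that part 3 was left open there for $\mathbb Z^2$-periodic defects.

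More recently, [BCDT] studies ground states on particular grids with unbounded defects, quoting [DT] for (S). Guan [Gu] treats discrete lattices with finitely many deleted edges. I know of no proofs of the theorems of [DT] other than the original ones.

### What is new

The original proof of Theorem 1 has three steps, and we replace each.

- Connectedness of $\partial D$ takes an appendix in [DT]. Here it is a short parity argument, borrowed from Timár [T].
- Finiteness of the number of unbounded defects [DT, Proposition 3.1] is proved by a long case analysis of their sides and asymptotic slopes. Here it is one count in an annulus.
- Functions are extended from $G$ to $Q$ by two constructions, in order to apply [ADST]. We need no extension. We run the classical row-and-column argument of Gagliardo and Loomis–Whitney directly on $G$. The idea of estimating $u$ along the rays is from [DT].

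The original proof of Theorem 2 uses the existence theory on $Q$, an ODE analysis of the tails of ground states, and separate arguments for the classes of defects and for the critical mass. We replace the ODE analysis by an average over the congruent copies of $G$ in $Q$. This generalizes a two-copy example in [DT, Section 4.3]. One compactness argument then covers all cases, including $Q$ itself.

Section 4 gives short proofs of the three remaining theorems of [DT]. No result of [DT] or [ADST] is assumed anywhere.

## 2. Proof of Theorem 1

**Lemma 3.** *Any two vertices $v,w\in V(D)$ are joined by a path in $\partial D$.*

*Proof.* The cells with an edge in $D$ have connected union, and all their edges lie in $D\cup\partial D$. So some path $\alpha\subset D\cup\partial D$ joins $v$ to $w$. So does some path $\beta\subset G$.

Add edge sets modulo 2. Since $\alpha+\beta$ has even degrees, it is a finite sum of cells. Write $\alpha+\beta=\sigma+\tau$, where $\sigma$ is the sum of those cells that have an edge in $D$ and $\tau$ is the sum of the others. Then
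$$\alpha+\sigma=\beta+\tau .$$
The left side lies in $D\cup\partial D$ and the right side avoids $D$, so this finite edge set lies in $\partial D$. For $v\neq w$, its only vertices of odd degree are $v$ and $w$. They therefore lie in the same component of it. ∎

**Lemma 4.** *Under* (P$_M$) *there are at most $16M$ unbounded defects.*

*Proof.* If there is one, then $M\ge1$. So it suffices to consider $N\ge3$ distinct unbounded defects $D_1,\dots,D_N$ and show that $N\le16M$. Fix an integer $r$ such that $(-r,r)^2$ meets $G$ and the faces of all the $D_j$. For an integer $R>r$ let
$$A=\{z\in\mathbb R^2: r\le|z|_\infty\le R\}.$$

The face of $D_j$ is open, connected and unbounded. It therefore contains a simple polygonal arc $\alpha_j$ crossing $A$ from its inner to its outer boundary. These $N$ disjoint arcs avoid $G$ and cut the annulus into $N$ cyclically arranged sectors. The boundary of $A$ contains $8(R+r)$ lattice points. Hence, for some $j$, the two sectors adjacent to $\alpha_j$ together contain at most $16(R+r)/N$ of them.

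For each integer $t$ with $r<t<R$, the square $\{|z|_\infty=t\}\subset Q$ meets both $\alpha_j$ and $G$. Follow it from a point of $\alpha_j$ to the first point $v_t$ of $G$. Until then we stay in the face of $D_j$ and so cross no other arc. Thus $v_t\in V(D_j)$, and $v_t$ lies in one of the two sectors.

The ray $\gamma_{D_j,v_t}$ crosses no arc, so it first reaches the boundary of $A$ at a lattice point of that sector. Each such point lies on at most $M$ of these rays. Therefore
$$R-r-1\le 16M(R+r)/N .$$
Let $R\to\infty$. ∎

*Proof of Theorem 1.* Let $u\in W^{1,1}(G)$. If $H\subset G$ is an infinite connected subgraph, then $\inf_H|u|=0$ by integrability, so
$$\sup_H|u|\le\int_H|u'|.\tag{1}$$

For a horizontal line $L$ of $Q$, let $G_L\subset G$ be the union of

- $L\cap G$;
- the sets $\partial D$, for bounded defects $D$ with an edge on $L$;
- the rays $\gamma_{D,v}$ with $v\in L$.

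*Every vertex of $L\cap G$ lies in an infinite component of $G_L$.* Suppose its component is finite, and let $v$ be the rightmost vertex of that component on $L$. The edge to the right of $v$ is missing, so it belongs to a defect $D$. If $D$ is unbounded, the component contains the ray $\gamma_{D,v}$. If $D$ is bounded, follow $L$ to the right, through edges of $D$, to the next vertex $w$ of $G$. By Lemma 3 the component contains $w$. Both cases are contradictions.

*Every edge lies in $G_L$ for at most $K=1+2B+16M^2$ horizontal lines $L$.* Indeed, it lies on at most one such line. It lies in $\partial D$ for at most two bounded defects, each having edges on at most $B$ lines. By Lemma 4 it lies on at most $16M^2$ rays, each starting on just one horizontal line.

Let $a_y=\int_{G_L}|u'|$, where $L$ is the line at height $y$. By the two claims and (1), $|u(x,y)|\le a_y$ at every vertex $(x,y)$ of $G$, and $\sum_y a_y\le K\|u'\|_1$. Vertical lines give numbers $b_x$ with the same properties. Summing over the vertices $z$ of $G$,
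$$\sum_z|u(z)|^2\le\sum_{x,y}a_yb_x\le K^2\|u'\|_1^2 .$$

Finally, on an edge $e$ with left or lower end $z$ we have $|u|\le|u(z)|+\int_e|u'|$. Each $z$ serves at most two edges, so
$$\|u\|_2\le\Big(2\sum_z|u(z)|^2\Big)^{1/2}+\|u'\|_1 .\tag{2}$$
This proves (S) with $S=1+\sqrt2K$. ∎

## 3. Proof of Theorem 2

### 3.1. Standard preliminaries

This subsection follows the scheme of [ADST] and applies to any grid whose defects all have at most $B$ edges. Write $m=\|u\|_2^2$, $T=\|u'\|_2^2$ and $U=\|u\|_p^p$. Applying (1) and (S) to $u^2$ gives
$$\|u\|_\infty^2\le2\sqrt{mT},\qquad \|u\|_4^4\le4S^2mT.\tag{3}$$
In particular,
$$U\le m\|u\|_\infty^{p-2}\le Cm^{(p+2)/4}\,T^{(p-2)/4}.\tag{4}$$
Since $p<6$, the infimum $\mathcal E_G(\mu)$ is finite and minimizing sequences are bounded in $H^1$.

Every segment of $B+1$ edges of $Q$ meets $G$, so $G\cap[-n,n]^2$ has length comparable to $n^2$. The function $(1-|z|_\infty/n)_+$, normalized to mass $\mu$, thus has energy at most $Cn^{-2}-cn^{2-p}$ for large $n$. Hence $\mathcal E_G(\mu)\le0$ always, and $\mathcal E_G(\mu)<0$ if $p<4$.

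For $4\le p\le6$ the quotient $W(u)=U/(m^{p/2-1}T)$ is bounded. This follows from (3) for $p=4$ and $p=6$, and from Hölder's inequality in between. Define $\mu_G$ by $\frac2p\mu_G^{p/2-1}\sup W=1$. The quotient is unchanged when $u$ is multiplied by a constant, and at mass $\mu$
$$E(u,G)=\frac T2\Big(1-\frac2p\,\mu^{p/2-1}W(u)\Big).\tag{5}$$
This gives the stated signs of $\mathcal E_G$, and nonexistence for $\mu<\mu_G$.

In every case where Theorem 2 asserts existence,
$$\text{there is a minimizing sequence with }\inf_n\|u_n\|_\infty>0.\tag{6}$$
If $\mathcal E_G(\mu)<0$, this follows from the first inequality in (4). If $p>4$ and $\mu=\mu_G$, take $u_n$ of mass $\mu$ with $W(u_n)\to\sup W$. By (4), $W\le CT^{(p-6)/4}$, so $T$ stays bounded and (5) gives $E(u_n,G)\to0$. By (3), $W(u_n)\le C\|u_n\|_\infty^{p-4}$, which gives (6).

Fix $\mu$. For any set $X$ of edges on which $u$ is defined, put
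$$F(u,X)=E(u,X)-\frac{\mathcal E_G(\mu)}{\mu}\,m(u,X).$$
This is additive in $X$. The coefficient always refers to $G$.

**Lemma 5.** *If $u\in H^1(G)$ and $m(u,G)\le\mu$, then $F(u,G)\ge0$. If equality holds and $u\not\equiv0$, then $u$ is a ground state of mass $\mu$ and has no zeros.*

*Proof.* Let $u\not\equiv0$ and $t=\sqrt{\mu/m(u,G)}\ge1$. Then
$$\mathcal E_G(\mu)\le E(tu,G)\le t^2E(u,G),$$
and the second inequality is strict if $t>1$. This proves everything except the absence of zeros.

If $u$ is a ground state, so is $v=|u|$. By the Euler–Lagrange equation, $v''=\lambda v-v^{p-1}$ on the edges for some $\lambda$, and the outgoing derivatives at each point sum to zero. At a zero of $v$ these derivatives are nonnegative, so they all vanish. By ODE uniqueness the zero set is open. It is also closed, hence empty. ∎

### 3.2. Averaging

From now on in this section, $G$ is periodically defected.

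**Lemma 6.** *If $G\ne Q$, then $F(u,Q)>0$ for every $u\in H^1(Q)$ with $0<m(u,Q)\le\mu$.*

*Proof.* Let $X$ be the set of missing edges. It consists of $k$ orbits of $\Lambda$, with $1\le k<\infty$. The group $\Gamma$ generated by the integer translations and the reflection $(x,y)\mapsto(y,x)$ acts simply transitively on the edges of $Q$.

Let $g$ run through representatives of the cosets $g\Lambda$ in $\Gamma$. For any edge $e$, the edges $g^{-1}e$ represent each $\Lambda$-orbit of edges exactly once. So $e$ lies in exactly $k$ of the sets $gX$, and in at least one $gG$. Hence
$$\sum_gF(u,gX)=k\,F(u,Q),\tag{7}$$
where the sum converges absolutely and has at least $k$ terms.

Each $gG$ is a copy of $G$, so Lemma 5 gives
$$F(u,gX)=F(u,Q)-F(u,gG)\le F(u,Q).$$
Choose $g$ with $u\not\equiv0$ on $gG$. For this $g$ the inequality is strict. Otherwise, by Lemma 5, $u$ would have mass $\mu$ on $gG$ and no zeros there. But mass $\mu$ on $gG$ forces $u=0$ on $gX$, and hence at some vertex of $gG$.

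If $F(u,Q)\le0$, all terms of the sum in (7) are nonpositive. Keeping just $k$ of them, including the strict one, shows that the sum is less than $kF(u,Q)$. This contradicts (7). ∎

### 3.3. Existence

We use the Brezis–Lieb lemma [BL]: if $f_n$ is bounded in $L^q$, $1\le q<\infty$, and $f_n\to f$ almost everywhere, then
$$\|f_n\|_q^q=\|f\|_q^q+\|f_n-f\|_q^q+o(1).$$
For $q=2$, weak convergence suffices.

Take $u_n$ as in (6), and points $x_n$ with $|u_n(x_n)|\ge\delta>0$. After passing to a subsequence, one of two cases occurs.

- The points $x_n$ stay within bounded distance of the missing edges. Translate by elements of $\Lambda$ so that they stay bounded, and put $H=G$.
- Their distance from the missing edges tends to infinity, or $G=Q$. Translate by elements of $\mathbb Z^2$ so that they stay bounded, and put $H=Q$.

In both cases $u_n$ now lives on a translate $G_n\subset H$ of $G$, and each edge of $H$ lies in $G_n$ for all large $n$. A diagonal subsequence converges on each edge, uniformly and weakly in $H^1$, to some $u\in H^1(H)$ with $0<m(u,H)\le\mu$.

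Put $w_n=u_n-u$ on $G_n$. Apply the Brezis–Lieb identities to the functions $u_n$ and $u_n'$, each extended by zero to $H$. The integrals of $u^2$, $|u|^p$ and $|u'|^2$ over $H\setminus G_n$ tend to zero, so
$$\mu=m(u,H)+m(w_n,G_n)+o(1),$$
$$F(u_n,G_n)=F(u,H)+F(w_n,G_n)+o(1).$$
By the first identity and Lemma 5, $F(w_n,G_n)\ge0$ for large $n$. Since $F(u_n,G_n)\to0$, the second gives $F(u,H)\le0$. Lemma 6 now forces $H=G$, and Lemma 5 shows that $u$ is a ground state of mass $\mu$. This proves parts 1 and 2, including the case $G=Q$.

### 3.4. Comparison with $Q$

Let $G\ne Q$. By Lemma 6, every $u\in H^1(Q)$ of mass $\mu$ has $E(u,Q)>\mathcal E_G(\mu)$. Thus
$$\mathcal E_G(\mu)\le\mathcal E_Q(\mu)\le0,$$
and the first inequality is strict whenever $\mathcal E_Q(\mu)$ is attained. In particular $\mu_G\le\mu_Q$ for $p\ge4$.

The level $\mathcal E_Q(\mu)$ is always zero or attained, so $\mathcal E_G(\mu)<0$ implies $\mathcal E_G(\mu)<\mathcal E_Q(\mu)$. If $p>4$, then $\mathcal E_Q(\mu_Q)=0$ is attained. Hence $\mathcal E_G(\mu_Q)<0$, that is, $\mu_G<\mu_Q$. ∎

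## 4. The remaining theorems of [DT]

This section is not needed for Theorems 1 and 2. It proves [DT, Theorems 2.22, 2.26 and 2.28].

For $\Omega\subset G$, let $|\Omega|$ be its length and $\operatorname{bd}\Omega$ its topological boundary in $G$. The perimeter used in [DT] counts each boundary point between one and four times, so it is comparable to $\#\operatorname{bd}\Omega$.

**Theorem 7.**

(a) *A grid satisfies* (S) *for some $S$ if and only if there is $C$ such that $|\Omega|^{1/2}\le C\,\#\operatorname{bd}\Omega$ for all bounded measurable $\Omega\subset G$.*

(b) *There is a grid with a single, unbounded defect that satisfies* (S) *but violates* (P$_M$) *for every $M$, and hence violates* (P).

(c) *There are two grids, with all defects single edges, that have no ground state for any $p\in(2,6)$ and $\mu>0$. In the first, the defects lie in a strip but are not periodic. In the second, they are periodic in exactly one direction but lie in no strip.*

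*Proof of (a).* This is the classical argument, as in [DT]. Assume (S) and $\#\operatorname{bd}\Omega<\infty$. For small $\varepsilon$, the function $u=(1-\operatorname{dist}_G(\cdot,\Omega)/\varepsilon)_+$ has $\|u\|_2\ge|\Omega|^{1/2}$ and $\|u'\|_1\le4\,\#\operatorname{bd}\Omega$.

Conversely, a function $u\in W^{1,1}(G)$ tends to zero at infinity. Minkowski's inequality and the one-dimensional coarea formula give
$$\|u\|_2\le\int_0^\infty|\{|u|>t\}|^{1/2}dt\le C\int_0^\infty\#\{|u|=t\}\,dt=C\|u'\|_1 .\qquad∎$$

*Proof of (b).* Let $h(x)$ be the largest power of 2 dividing $x$. From the quadrant $Q\cap[1,\infty)^2$ delete the edge from $(x,y)$ to $(x+1,y)$ whenever $y\le h(x)$.

All these slits open onto the exterior of the quadrant, so there is a single defect. All columns are intact. The vertices with $x\le n<y\le2n$ are within distance $3n$ of $(1,1)$. So the resulting graph $G$ is connected and has quadratic growth.

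For $n=2^j$, the box $[1,n]^2$ contains at least $\sum_{x\le n}h(x)>jn/2$ vertices of $V(D)$, while only $n$ edges of $G$ leave it. Thus (P$_M$) fails for every $M$.

Now let $Z$ be a finite set of vertices with $b$ edges of $G$ leaving it. Each column meeting $Z$ contains one of these edges, so at most $b$ columns meet $Z$. Row $y$ is cut into segments of at least $y$ vertices. If it meets $Z$, then either it contains one of the $b$ edges, or $Z$ contains a whole segment and so $y\le b$. Hence at most $2b$ rows meet $Z$, and $\#Z\le2b^2$.

Apply this to the vertex sets $Z_t=\{z:|u(z)|>t\}$, with $b_t$ leaving edges:
$$\Big(\sum_z|u(z)|^2\Big)^{1/2}\le\int_0^\infty(\#Z_t)^{1/2}dt\le\sqrt2\int_0^\infty b_t\,dt\le\sqrt2\,\|u'\|_1 .$$
Then (2) gives (S). ∎

*Proof of (c).* We follow the strategy of [DT], which is to discard distant edges of positive energy. The example and the estimate are simpler.

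Choose $J\subset\mathbb Z$ whose indicator sequence contains every finite binary word. Let $Y=\{0\}$ for the first grid and $Y=\mathbb Z$ for the second. Form $G=G(J)$ by deleting the edges $\{2j\}\times(y,y+1)$ for $j\in J$ and $y\in Y$. This grid contains all horizontal lines and all odd vertical lines, and $J$ has no period. So $G$ has the stated geometric properties.

Suppose $u$ is a ground state. By Lemma 5 we may take $u>0$, with $u''=\lambda u-u^{p-1}$. Here $\lambda\mu=U-T>0$, because $E(u,G)\le0$. Since $u$ tends to zero at infinity, $u''\ge\lambda u/2$ on every sufficiently distant edge $e\cong[0,1]$. On such an edge,
$$\frac{\lambda}{12}\min_e u\le\int_0^1s(1-s)u''\,ds=\int_0^1(2s-1)u'\,ds\le\|u'\|_{L^2(e)} .$$
Thus $0<\max_eu\le(1+12/\lambda)\|u'\|_{L^2(e)}$, and so $\int_eu^p\le C\|u'\|_{L^2(e)}^p$. Since $p>2$ and $\|u'\|_{L^2(e)}\to0$ at infinity, we get $F(u,e)\ge E(u,e)>0$ for all but finitely many $e$.

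Pick $j\notin J$ with $|j|$ large, and let $G'=G(J\cup\{j\})$. Then $F(u,G')<F(u,G)=0$. For small $\varepsilon$, the compactly supported function $v=(u-\varepsilon)_+$ still has $F(v,G')<0$, and its mass is at most $\mu$.

Every finite word of $J\cup\{j\}$ occurs in $J$. Hence a horizontal translate of $v|_{G'}$ defines an element of $H^1(G)$ with the same mass and the same value of $F$. This contradicts Lemma 5. ∎
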